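\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Quasiminimal fields and the odd order theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pp}{\mathfrak p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rest}{\upharpoonright}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{que}{Question}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Pillay and Tanovi\'c asked whether every quasiminimal field is algebraically
closed, and Gogacz and Krupi\'nski conjectured this for all regular fields.
We prove the conjecture in characteristic $2$. In every characteristic we prove
it for large fields, and for fields whose finite extensions have finitely many
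square classes. We also show that the algebraic closure of a quasiminimal field
has degree $1$ or $\aleph_1$ over it. The full conjecture is not settled here.
\end{abstract}

Pillay and Tanovi\'c \cite{PT} extended strong regularity from stable theories
to invariant types in arbitrary theories. In \cite{T} it is shown that much of
the stable theory of regular types survives when the type is generically stable.
Fields are a natural test of what survives without that assumption. A field is
\emph{regular} if it carries a global type which is strongly regular via the
formula defining the field. The main examples come from \emph{quasiminimal}
fields, that is, uncountable fields in a countable language all of whose
definable subsets are countable or co-countable. Zilber's conjecture predicts
that the complex exponential field is one of them.

In view of Macintyre's theorem on $\aleph_0$-stable fields \cite{M}, it was asked
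in \cite{PT} whether quasiminimal fields are algebraically closed. Gogacz and
Krupi\'nski \cite{GK} conjectured a positive answer for all regular fields, and
proved it when the generic type is generically stable. That hypothesis can fail
\cite[Example 5.1]{PT}. They also pointed out that the question is open even in
positive characteristic. Wagner's proof for minimal fields \cite{W} uses that a
cofinite set meets the algebraic closure of the prime field, and a co-countable
set need not. We know of no characteristic in which the question has been
answered. Our first result answers it in one.

\begin{thm}\label{Ttwo}
Every regular field of characteristic $2$ is algebraically closed. In particular,
so is every quasiminimal field of characteristic $2$.
\end{thm}

In the remaining characteristics we reduce the conjecture to a statement about
square roots of linear functions. Recall that a field is \emph{large} if every
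curve over it with a smooth rational point has infinitely many rational points.

\begin{thm}\label{Tequiv}
For a regular field $K$ with generic type $\pp$ the following are equivalent:

\smallskip
(1) \ $K$ is algebraically closed;

\smallskip
(2) \ $K$ is large;

\smallskip
(3) \ $L^\times/(L^\times)^2$ is finite for every finite extension $L$ of $K$;

\smallskip
(4) \ for every finite extension $L$ of $K$ and every $\alpha\in L$ there is
$\gamma\in L^\times$ such that the formula $x-\alpha\in\gamma(L^\times)^2$
belongs to $\pp(x)$.
\end{thm}

Condition (3) holds for bounded fields, which are those with finitely many
extensions of each degree. For \emph{minimal} fields, the large case is due to
Koenigsmann (see \cite[Section 6.2]{BF}), and the bounded case to Conant, Freitag,
Terry and Ye \cite{CFTY}. In a regular field the non-generic sets need not be
finite, and the main step towards Theorem \ref{Tequiv} is to show that the ones
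which matter have at most one element. For quasiminimal fields the same argument
applies under a hypothesis much weaker than boundedness.

\begin{thm}\label{Tdegree}
If $K$ is a quasiminimal field, then $[K^{\alg}:K]$ is either $1$ or $\aleph_1$.
\end{thm}

Finally, we restrict the Galois theory of a possible counterexample.

\begin{thm}\label{Tgalois}
Let $K$ be a regular field. Then the Galois group of every finite Galois
extension of $K$ is perfect, and its order is not divisible by the characteristic.
Every polynomial over $K$ of degree at most $5$ splits in $K$.
\end{thm}

We do not decide the conjecture in characteristic $0$ or in odd characteristic.

Macintyre's argument applies the model-theoretic hypothesis to all finite
extensions of $K$. This is not available here, because we do not know that a
finite extension of a regular field is regular. Instead we exclude only the
\emph{quadratic} extensions of the finite extensions of $K$, and finish with the
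theorem of Feit and Thompson \cite{FT}. In characteristic $2$ the exclusion comes
from Whaples' theorem on additive polynomials \cite{Wh}, of which we reprove the
part that we need. Artin--Schreier extensions were excluded in the model theory
of fields, under different hypotheses, in \cite{KSW}. In the other characteristics
the square class turns out to be constant on every line, up to one point. Functions of
this kind are studied by Bogomolov and Tschinkel \cite{BT} under the name of flag
functions.

Section \ref{Sprel} isolates the one property of the generic type on which most
of the proofs depend. Theorems \ref{Ttwo} and \ref{Tgalois} are proved in Section
\ref{Sgalois}, and Theorems \ref{Tequiv} and \ref{Tdegree} in Section
\ref{Ssquare}.

\section{Preliminaries}\label{Sprel}

Fields may carry additional structure, and definable means definable with
parameters. We identify a type $\pp\in S_1(K)$ with an ultrafilter on the
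definable subsets of $K$, and call its members \emph{generic} sets. A finite
extension $L$ of $K$ is interpreted in $K$ by choosing a basis, so subsets of $K$
described in terms of $L$ are definable.

When speaking of a regular field we take $K$ to be the monster model. Regularity
then means that there are a non-algebraic global type $\pp$ and a small set $A$,
over which $\pp$ is invariant, such that for all $B\supseteq A$ and $a\in K$:
\begin{equation}\label{Ereg}
a\models\pp_{\rest B}\qquad\text{or}\qquad \pp_{\rest B}\vdash\pp_{\rest Ba}.
\end{equation}
We call $\pp$ the generic type of $K$, and say that $a$ is generic over $B$ if
$a\models\pp_{\rest B}$. The monster model of a quasiminimal field is a regular
field (\cite{PT}; see also \cite[Section 1]{GK}). We will use two further
published results.

\begin{fact}[\cite{GK}]\label{Fcard}
A quasiminimal field of cardinality greater than $\aleph_1$ is algebraically closed.
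\end{fact}

\begin{fact}[\cite{FT}]\label{Fodd}
Every finite group of odd order is solvable.
\end{fact}

\begin{defn}
A non-algebraic type $\pp\in S_1(K)$ is \emph{rationally invariant} if
$f^{-1}(X)$ is generic whenever $X\subseteq K$ is generic and $f$ is a
non-constant rational function over $K$.
\end{defn}

\begin{lem}\label{Linv}
(i) \ The generic type of a regular field is rationally invariant. Moreover, if
$B\supseteq A$ is small, $b\neq0$, and $a/b$ is generic over $B$, then $a$ or $b$
is generic over $B$.

\smallskip
(ii) \ In a quasiminimal field, the type consisting of the co-countable definable
sets is rationally invariant.
\end{lem}

\begin{proof}
(i) Let $f$ and a generic set $X$ be defined over a small $B\supseteq A$, and let
$a$ be generic over $B$. If $f(a)$ were not generic over $B$, then by
(\ref{Ereg}) $a$ would be generic over $Bf(a)$. This is impossible, since $a$ is
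algebraic over that set. So $f(a)\in X$, and hence $f^{-1}(X)$ is generic.

If neither $a$ nor $b$ is generic over $B$, two applications of (\ref{Ereg})
give $\pp_{\rest B}\vdash\pp_{\rest Bab}$. As $\pp$ is non-algebraic, $a/b$ cannot
then be generic over $B$.

\smallskip
(ii) A non-constant rational function has finite fibres and finitely many poles.
\end{proof}

Recall that in characteristic $p>0$ an \emph{additive polynomial} is one of the
form $\sum_i a_iX^{p^i}$.

\begin{lem}\label{Lsurj}
Suppose that $K$ has a rationally invariant type.

\smallskip
(i) \ The image of every non-constant rational function over $K$ is generic.

\smallskip
(ii) \ The maps $x\mapsto x^n$ for $n\geq1$ are onto $K$, and in positive
characteristic so are all non-zero additive polynomials. In particular, $K$ is
perfect.

\smallskip
(iii) \ $K$ has no cyclic extension of prime degree.
\end{lem}

\begin{proof}
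(i) Otherwise the complement of the image is generic, while its preimage is empty.

\smallskip
(ii) By (i), each of these maps yields a generic subgroup of $K^\times$ or of
$(K,+)$. By invariance its cosets are generic, too. Two generic sets intersect, so
there is only one coset.

\smallskip
(iii) We use induction on the prime degree $\ell$, as in \cite{M}. If $\ell$ is the
characteristic, apply Artin--Schreier theory and the surjectivity of $X^\ell-X$.
Otherwise let $\zeta$ be a primitive $\ell$-th root of unity. The extension
$K(\zeta)/K$ is cyclic of degree less than $\ell$, so it is trivial by the
induction hypothesis. By Kummer theory, a cyclic extension of degree $\ell$ is then
generated by an $\ell$-th root of an element of $K$. By (ii) there is no such
extension.
\end{proof}

\section{Galois groups}\label{Sgalois}

Throughout this section $K$ is a field with a rationally invariant type. We begin
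with the reduction to quadratic extensions.

\begin{lem}\label{Lquad}
If no finite extension of $K$ has a quadratic extension, then $K$ is algebraically
closed.
\end{lem}

\begin{proof}
Since $K$ is perfect, it suffices to show that every finite Galois extension $E/K$
is trivial. If $\Gal(E/K)$ contained an involution, $E$ would be a quadratic
extension of its fixed field. So $\Gal(E/K)$ has odd order, and it is solvable by
Fact \ref{Fodd}. By Lemma \ref{Lsurj}(iii) it has no quotient of prime order.
Hence it is trivial.
\end{proof}

The next proposition passes from $K$ to its finite extensions without assuming any
model-theoretic property of them. Given Lemma \ref{Lsurj}(ii), it is a case of
Whaples' theorem \cite{Wh}.

\begin{prop}\label{PAS}
Suppose that $K$ has characteristic $p>0$, and let $L$ be a finite extension of $K$.
Then every element of $L$ has the form $y^p-y$ with $y\in L$.
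\end{prop}

\begin{proof}
Let $n=[L:K]$ and $\alpha\in L$. Choose $b_0,\dots,b_n\in K$, not all zero, with
$\sum_{j=0}^n b_j\alpha^{p^j}=0$. As $K$ is perfect, there are $a_0,\dots,a_n\in K$
with $a_i^{p^{n-i}}=b_{n-i}$. Define elements of $L$ by
$$c_{-1}=0,\qquad c_i=c_{i-1}^{\,p}-a_i\alpha\quad(0\leq i\leq n).$$
Then
$$c_n=-\sum_{i=0}^n(a_i\alpha)^{p^{n-i}}=-\sum_{j=0}^n b_j\alpha^{p^j}=0.$$
Put $Q(X)=\sum_{i=0}^{n}c_iX^{p^i}$ and $P(X)=\sum_{i=0}^n a_iX^{p^i}$. Since
$c_{-1}=c_n=0$,
$$Q(X)^p-Q(X)=\sum_{i=0}^n(c_{i-1}^{\,p}-c_i)X^{p^i}=\alpha P(X).$$
Now $P$ is a non-zero additive polynomial with coefficients in $K$. By Lemma
\ref{Lsurj}(ii) there is $x\in K$ with $P(x)=1$, and $y=Q(x)$ is as required.
\end{proof}

\noindent{\em Proof of Theorem \ref{Ttwo}.} \ By Lemma \ref{Linv}, both regular and
quasiminimal fields have a rationally invariant type. Let $K$ be such a field of
characteristic $2$, and let $L$ be a finite extension of it. Since $L$ is perfect,
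a quadratic extension of $L$ would be generated by a root of some $X^2-X-\alpha$
with $\alpha\in L$. By Proposition \ref{PAS} all these polynomials split in $L$.
So Lemma \ref{Lquad} applies. \qed

\medskip
For Theorem \ref{Tgalois} we also need to exclude the smallest non-solvable group.
We do so by twisting Klein's icosahedral covering.

\begin{prop}\label{Picos}
If the characteristic of $K$ is not $2$, $3$ or $5$, then $K$ has no Galois
extension with group $A_5$.
\end{prop}

\begin{proof}
By Lemma \ref{Lsurj}(iii), $K$ has no proper abelian extension. So it contains the
fifth roots of unity, and $\PGL_2(K)$ contains the icosahedral group $G\cong A_5$.
By L\"uroth's theorem the fixed field of $G$ in $K(X)$ is generated by one rational
function $f$. The fibres of $f$ on $\mathbb P^1(K^{\alg})$ are the $G$-orbits.

Suppose that $L/K$ is Galois and that $\rho:\Gal(L/K)\to G$ is an isomorphism.
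Regard $\rho$ as a $1$-cocycle with values in $\PGL_2(L)$. Its class corresponds to
a quaternion algebra over $K$, which is split because every element of $K$ is a
square. Hence there is $h\in\PGL_2(L)$ such that
$$\sigma(h)=\rho(\sigma)^{-1}h\qquad\text{for all }\sigma\in\Gal(L/K).$$
As $f$ is $G$-invariant, $f\circ h$ is fixed by $\Gal(L/K)$, so it has coefficients
in $K$.

By Lemma \ref{Lsurj}(i), the images of $K$ under $f$ and under $f\circ h$ are both
generic, so their intersection is infinite. Only finitely many points of the line
have a non-trivial stabilizer in $G$. We can therefore choose $u,v\in K$ such that
$f(u)=f(h(v))$ and the stabilizer of $u$ is trivial. The point $h(v)$ lies in the
orbit of $u$. So it is $K$-rational, and its stabilizer is trivial as well. But for
every $\sigma\in\Gal(L/K)$,
$$h(v)=\sigma(h(v))=\rho(\sigma)^{-1}h(v).$$
Thus $\rho$ is trivial, a contradiction.
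\end{proof}

\noindent{\em Proof of Theorem \ref{Tgalois}.} \ Let $E/K$ be a finite Galois
extension. Its group is perfect by Lemma \ref{Lsurj}(iii). If the characteristic
$p$ divided its order, then $E$ would be a cyclic extension of degree $p$ of a
finite extension of $K$. By Artin--Schreier theory, this contradicts Proposition
\ref{PAS}.

The Galois group of a polynomial of degree at most $5$ is now a perfect subgroup of
$S_5$, so it is trivial or $A_5$. In characteristics $2$, $3$ and $5$ the group
$A_5$ is excluded by its order, and in the others by Proposition \ref{Picos}. \qed

\section{Square classes}\label{Ssquare}

Let $K$ be a field with a rationally invariant type $\pp$. For a finite extension
$L$ of $K$, let
$$\chi_L:L^\times\longrightarrow L^\times/(L^\times)^2$$
be the quotient map. By Lemma \ref{Lsurj}(ii), it is trivial on $K^\times$.

\begin{defn}
We say that $(K,\pp)$ has \emph{generic square classes} if, for every finite
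extension $L$ of $K$ and every $\alpha\in L$, there is a class
$c_L(\alpha)\in L^\times/(L^\times)^2$ such that the set
$$\{t\in K\,:\,t\neq\alpha\ \text{ and }\ \chi_L(t-\alpha)=c_L(\alpha)\}$$
is generic.
\end{defn}

The class $c_L(\alpha)$ is unique if it exists. For a regular field, having generic
square classes is condition (4) of Theorem \ref{Tequiv}. We first show that it
improves itself: the exceptional set of $t$'s, which is only assumed to be
non-generic, has at most one element.

\begin{lem}\label{Lone}
Suppose that the characteristic is not $2$ and that $(K,\pp)$ has generic square
classes. Let $L$ be a finite extension of $K$, and let $\alpha\in L\smallsetminus K$.
Then $\chi_L(\alpha+b)=c_L(\alpha)$ for all $b\in K$, with at most one exception.
\end{lem}

\begin{proof}
Write $\chi$ and $c$ for $\chi_L$ and $c_L$. We first establish three identities,
valid for every $\beta\in L^\times$ and all $a\in K^\times$, $b\in K$:
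\begin{align}
c(a\beta+b)&=c(\beta),\label{Eaff}\\
c(\beta)&=\chi(\beta)\,c(\beta^{-1}),\label{Einv}\\
c(\beta)&\in\{1,\chi(\beta)\}.\label{Ekum}
\end{align}
We have
$$t-(a\beta+b)=a\Bigl(\frac{t-b}{a}-\beta\Bigr)\qquad\text{and}\qquad
t-\beta=-t\beta\,(t^{-1}-\beta^{-1}).$$
Since $\chi$ is trivial on $K^\times$, and $\pp$ is invariant under
$t\mapsto(t-b)/a$ and $t\mapsto t^{-1}$, these give (\ref{Eaff}) and (\ref{Einv}).

For (\ref{Ekum}), let $\delta^2=\beta$ and $L'=L(\delta)$. By (\ref{Eaff}), applied
to $L'$, we have $c_{L'}(\delta)=c_{L'}(-\delta)$. So for a generic set of $t\in K$
the element $t^2-\beta=(t-\delta)(t+\delta)$ is a non-zero square in $L'$. As $\pp$
is invariant under $t\mapsto t^2$, the set of $t$ with $\chi(t^2-\beta)=c(\beta)$
is generic, too. Pick $t$ in both sets. An element of $L^\times$ which is a square
in $L(\delta)$ lies in $(L^\times)^2\cup\beta(L^\times)^2$, and (\ref{Ekum}) follows.

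\smallskip
Suppose first that $c(\alpha)\neq1$. For every $b\in K$ we have
$c(\alpha+b)=c(\alpha)\neq1$ by (\ref{Eaff}), and hence $\chi(\alpha+b)=c(\alpha)$
by (\ref{Ekum}). In this case there is no exception.

Now suppose that $c(\alpha)=1$, and that $\beta=\alpha+b$ is an exception, so
$\chi(\beta)\neq1$. We have $c(\beta)=1$, so $c(\beta^{-1})=\chi(\beta)\neq1$ by
(\ref{Einv}). The first case applies to $\beta^{-1}$, and gives
$\chi(\beta^{-1}+a^{-1})=\chi(\beta)$ for all $a\in K^\times$. Therefore
$$\chi(\beta+a)=\chi\bigl(a\beta(\beta^{-1}+a^{-1})\bigr)=\chi(\beta)^2=1
\qquad(a\in K^\times),$$
and $b$ is the only exception.
\end{proof}

This uniform bound allows us to change coordinates in $L$ freely. It takes over
the role which the symmetry of Morley sequences plays in the generically stable
case.

\begin{lem}\label{Lgrid}
Let $V$ be a vector space of finite dimension $n\geq1$ over an infinite field $K$.
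Let $\chi$ be a function on $V$ which is constant on each affine line outside at
most one point. Fix $S\subseteq K$ with $|S|=N=4n+3$. Then there is a value $g$ such
that, for every basis $e_1,\dots,e_n$ of $V$, we have $\chi=g$ on a proportion at
least $1-2n/N$ of the grid $Se_1+\dots+Se_n$.
\end{lem}

\begin{proof}
Fix a basis $\bar e$, and let $x,x'$ be independent, uniformly distributed points of
its grid. Pass from $x$ to $x'$ by changing one coordinate at a time. At each step
the two points lie on a common line parallel to a basis vector, and each of them is
the exceptional point of that line with probability at most $1/N$. So
$\chi(x)\neq\chi(x')$ with probability at most $2n/N$. The probability that
$\chi(x)=\chi(x')$ is at most the largest probability of a single value. Hence some
value $g(\bar e)$ is taken with probability at least $1-2n/N$. It is unique, because
this number exceeds $1/2$.

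It remains to show that $g(\bar e)$ does not depend on the basis. Fix $i$, and let
$\chi_i(x)$ be the value which $\chi$ takes at all but at most one point of the line
$x+Ke_i$. Then $\chi_i(x)=\chi(x)$ with probability at least $1-1/N$. So
$\chi_i(x)=g(\bar e)$ with probability at least
$$1-\frac{2n+1}{N}>\frac12,$$
and $g(\bar e)$ is determined by the distribution of the line $x+Ke_i$. That
distribution does not change if $e_i$ is multiplied by a non-zero scalar, or if a
multiple of $e_i$ is added to some $e_j$ with $j\neq i$. Any two bases are connected
by a sequence of such operations.
\end{proof}

\begin{prop}\label{Psquare}
If $(K,\pp)$ has generic square classes, then $K$ is algebraically closed.
\end{prop}

\begin{proof}
The proof of Theorem \ref{Ttwo} used only a rationally invariant type, so we may
assume that the characteristic is not $2$. Let $L$ be an extension of $K$ of finite
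degree $n$, and extend $\chi=\chi_L$ to $L$ by $\chi(0)=1$.

An affine $K$-line in $L$ has the form $\gamma(\alpha+K)$ with $\gamma\in L^\times$
and $\alpha\in L$. If $\alpha\in K$, then $\chi$ is constant on the line away from
$0$. If $\alpha\notin K$, then $\chi(\gamma(\alpha+b))=\chi(\gamma)\chi(\alpha+b)$
is constant with at most one exception, by Lemma \ref{Lone}. So Lemma \ref{Lgrid}
applies to $V=L$. Let $S$, $N$ and $g$ be as there.

Take any $\gamma\in L^\times$ and any basis $e_1,\dots,e_n$ of $L$. Then
$\gamma e_1,\dots,\gamma e_n$ is also a basis. For a uniformly distributed point $x$
of $Se_1+\dots+Se_n$, each of the events $\chi(x)\neq g$ and $\chi(\gamma x)\neq g$
has probability at most $2n/N$, and the event $x=0$ has probability at most $1/N$.
These bounds add up to less than $1$. Hence there is $x\neq0$ with
$\chi(\gamma x)=g=\chi(x)$, and so $\chi(\gamma)=1$.

Thus every element of every finite extension of $K$ is a square in that extension.
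Lemma \ref{Lquad} completes the proof.
\end{proof}

\noindent{\em Proof of Theorem \ref{Tequiv}.} \ Clearly (1) implies (2) and (3). If
(3) holds, then the square class of $t-\alpha$ divides $K\smallsetminus\{\alpha\}$
into finitely many definable sets. One of them is generic, so (4) holds. The
implication from (4) to (1) is Proposition \ref{Psquare}.

It remains to derive (4) from (2). By Theorem \ref{Ttwo} we may assume that the
characteristic is not $2$. Fix $L$ and $\alpha$, and put
$$U=\{s\in K^\times\,:\,1-s\alpha\in(L^\times)^2\}.$$
Let $U$ be defined over a small $B\supseteq A$, and let $a$ be generic over $B$.
Writing $y$ and $y'$ in a $K$-basis of $L$, regard
$$y^2=1-s\alpha,\qquad y'^2=1-as\alpha$$
as the equations of a variety over $K$. Its projection to the $s$-line has finite
fibres. It is \'etale at the point $(s,y,y')=(0,1,1)$, since the derivative of
squaring at $1$ is multiplication by $2$. So this is a smooth rational point of a
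curve, and by largeness the curve has infinitely many rational points. All but
finitely many of them have $s\neq0$ and $yy'\neq0$. Hence there is $s$ with $s\in U$
and $as\in U$.

By Lemma \ref{Linv}(i), one of $s$ and $as$ is generic over $B$. So $U$ is generic,
and then so is $\{t\in K^\times:t^{-1}\in U\}$. For $t$ in this set,
$t-\alpha=t(1-t^{-1}\alpha)$ is a non-zero square in $L$. Thus (4) holds with
$\gamma=1$. \qed

\medskip
\noindent{\em Proof of Theorem \ref{Tdegree}.} \ Let $K$ be quasiminimal, and let
$\pp$ be the type of co-countable sets. By Fact \ref{Fcard} we may assume that
$|K|=\aleph_1$, so $[K^{\alg}:K]\leq\aleph_1$. By Theorem \ref{Ttwo} we may assume
that the characteristic is not $2$. Suppose that $[K^{\alg}:K]$ is countable. We
show that $K$ is algebraically closed.

Since $K$ is perfect, $K^{\alg}$ is the union of a countable chain of finite
separable extensions of $K$, each of which has finitely many intermediate fields. So
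$K$ has only countably many finite extensions inside $K^{\alg}$. In particular, each
finite extension $L$ has countably many quadratic extensions, and
$L^\times/(L^\times)^2$ is countable. For $\alpha\in L$, the square class of
$t-\alpha$ therefore divides $K\smallsetminus\{\alpha\}$ into countably many
definable sets. One of them is uncountable, hence co-countable. So $(K,\pp)$ has
generic square classes, and Proposition \ref{Psquare} applies. \qed

\medskip
By Lemma \ref{Lsurj}(iii) and Theorem \ref{Tequiv}, a counterexample to the
conjecture of Gogacz and Krupi\'nski would be a perfect field which has no proper
solvable extension and is not large. The conjecture in the remaining characteristics
would thus follow from a positive answer to a purely algebraic question, which we
cannot decide.

\begin{que}
Is every perfect field without proper solvable extensions large?
\end{que}

\end{document}
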